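\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notn}[equation]{Notation}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\DeclareMathOperator{\id}{id}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\barlambda}{\bar{\lambda}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\kk}{\mathbf{k}}

\title{A Short Proof of the Eigenvalue Theorem for\\ Hyperoctahedral Descent Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

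\begin{abstract}
Pang determined the eigenvalues and multiplicities of the hyperoctahedral
descent operators on any graded connected Hopf algebra. We prove her theorem,
in full generality, directly from the bialgebra axioms. The proof is an
induction on dimension in which each step factors out one primitive element.
It needs no associated graded algebra, no duality, and neither the
Cartier--Milnor--Moore nor the Poincar\'e--Birkhoff--Witt theorem.
\end{abstract}

\section{Introduction}

Many families of combinatorial objects span a graded Hopf algebra $\calh$, in
which the coproduct $\Delta$ takes an object apart and the product $m$ puts
pieces together \cite{GR}. Doing one after the other gives operators on
$\calh$ that, suitably scaled, drive Markov chains such as card-shuffles
\cite{DPR14}, so it is useful to know their spectra. The simplest of these
operators are the \emph{Adams operations} $m\circ\Delta^{[a]}$, whose
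characteristic polynomials were found by Aguiar and Lauve \cite{AL15}.
Prescribing the sizes of the pieces gives the \emph{descent operators} of
Patras \cite{Pat94}, whose spectra are computed in \cite{Pan16}.

The paper \cite{Pan21}, building on \cite{MR95}, also allows an involution
$\tau$ to act on some of the pieces, as when a pile of cards is flipped or
rotated. Its Theorem~2.22 gives the eigenvalues and multiplicities of all
linear combinations of the resulting \emph{hyperoctahedral descent operators}.
The proof there follows the route of \cite{AL15}. One passes to the associated
graded algebra of the coradical filtration, invokes the theorem that this is
commutative, and dualises. The Cartier--Milnor--Moore theorem identifies the
dual with an enveloping algebra, and the Poincar\'e--Birkhoff--Witt theorem
and its straightening algorithm then produce triangular matrices. For the
Adams operations, Li and Zhou \cite{LZ24} give a different triangularisation,
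which rests on a Poincar\'e--Birkhoff--Witt type basis constructed from Lyndon
words. They do not treat descent operators or involutions.

Here we prove Pang's theorem (Theorem~\ref{thm:evalues} below) without any of
this structure theory. We show that, in degrees up to a fixed bound $N$,
\begin{itemize}
\item some primitive eigenvector $p$ of $\tau$ is central
(Lemma~\ref{lem:central});
\item multiplication by $p$ is injective (Lemma~\ref{lem:injective});
\item the operators on $p\calh$ obey the same recursion as the claimed
eigenvalues (Lemma~\ref{lem:step}).
\end{itemize}
Thus $\calh_{n}$ is assembled from a component of lower degree and a component
of the smaller Hopf algebra $\calh/(p)$, and induction applies to both.

The first two facts are not new ideas. Finding a central element among the
primitives of highest degree is a device from the cohomology of
finite-dimensional Hopf algebras; see Wilkerson \cite{Wil81} and the account
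in \cite[Sec.~3]{AC15}. The second fact comes from a standard differentiation
argument, of the kind used for the structure theorems of Hopf and Leray (for
which see \cite{MM65}). Both are proved below. Our contribution is to notice
that, after truncating the degree, these two facts suffice to determine the
spectrum.

Section~\ref{sec:hdo} defines the operators and states the theorem.
Section~\ref{sec:proof} proves it, and closes with an example and some
remarks.

\section{Hyperoctahedral Descent Operators}\label{sec:hdo}

Throughout, $\calh=\bigoplus_{n\geq0}\calh_{n}$ is a graded connected Hopf
algebra over $\mathbb{R}$ with each $\calh_{n}$ finite-dimensional, and
$\calh_{n}=0$ for $n<0$. The antipode plays no role: graded connected
bialgebras are automatically Hopf algebras \cite[Prop.~1.4.16]{GR}, and the
reader may substitute ``bialgebra'' everywhere. By connectedness and the
counit axiom, each $x\in\calh_{n}$ with $n>0$ has
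\begin{equation}
\Delta(x)=1\otimes x+x\otimes1+\sum_{j}w_{j}\otimes z_{j},\label{eq:coproduct}
\end{equation}
where the $w_{j},z_{j}$ are homogeneous, of degrees strictly between $0$ and
$n$. An element $x$ is \emph{primitive} if $\Delta(x)=1\otimes x+x\otimes1$.

Write $\Delta^{[l]}:\calh\to\calh^{\otimes l}$ for the iterated coproduct,
with $\Delta^{[1]}=\id$, and $m$ for the product of any number of factors. A
\emph{weak-composition} of $n$ is a list $(d_{1},\dots,d_{l})$ of non-negative
integers with sum $n$. The map $\Delta_{(d_{1},\dots,d_{l})}$ on $\calh_{n}$
is $\Delta^{[l]}$ followed by projection to
$\calh_{d_{1}}\otimes\dots\otimes\calh_{d_{l}}$.

\subsection{The Involution and the Operators}

Fix a linear, degree-preserving involution $\tau:\calh\to\calh$ that is a
\emph{Hopf ambimorphism}. This means that $\tau$ is an algebra morphism or
antimorphism, and is also a coalgebra morphism or antimorphism. In all four
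cases $\tau(1)=1$, and so $\tau$ sends primitives to primitives. Write
$\calh_{n}^{\tau}$ and $\calh_{n}^{-\tau}$ for its eigenspaces in $\calh_{n}$
of eigenvalue $1$ and $-1$ respectively.

\begin{defn}
A \emph{decorated weak-composition} $D$ of $n$ is a weak-composition
$D^{+}=(d_{1},\dots,d_{l})$ of $n$ in which some parts (possibly of size zero)
are marked with a bar. Put $f_{i}=\tau$ if the $i$th part is decorated, and
$f_{i}=\id$ otherwise. The associated \emph{hyperoctahedral descent operator}
is
\[
\T_{D}:=m\circ(f_{1}\otimes\dots\otimes f_{l})\circ\Delta_{D^{+}}:
\calh_{n}\to\calh_{n}.
\]
\end{defn}

In \cite{Pan21} this operator is written $m\circ\Delta_{D(\tau)}$, and $D$ is
called signed or tilde-signed according to whether or not $\tau$ is a Hopf
morphism. We treat the two cases together.

\subsection{Eigenvalues}

A \emph{double-partition} of $n$ is a pair of partitions $\lambda,\barlambda$
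whose sizes add to $n$. Their numbers of parts are $l(\lambda)$ and
$l(\barlambda)$.

\begin{defn}
Let $D$ be a decorated weak-composition of $n$, with
$D^{+}=(d_{1},\dots,d_{l})$, and let $\lambda,\barlambda$ be a
double-partition of $n$. Regard all the parts of $\lambda$ and $\barlambda$ as
distinguishable. A \emph{compatible set-composition} is a distribution of
these parts into blocks $B_{1},\dots,B_{l}$, possibly empty, such that the
parts in $B_{i}$ sum to $d_{i}$. Its \emph{sign} has one factor $-1$ for each
part of $\barlambda$ that lies in a block $B_{i}$ with $d_{i}$ decorated. Let
$\beta_{\lambda,\barlambda}^{D}$ be the sum of the signs of all compatible
set-compositions.
\end{defn}

\begin{example}
Take $D=(\bar{2},1)$, $\lambda=(1)$ and $\barlambda=(1,1)$. Any one of the
three parts can form $B_{2}$. The sign is $+1$ if this is the part of
$\lambda$, and $-1$ otherwise, so $\beta_{\lambda,\barlambda}^{D}=-1$.
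\end{example}

The multiplicities are expressed through numbers $b_{i},\bar{b}_{i}$
($i\geq1$), defined by
\begin{align}
\sum_{n}\dim\calh_{n}\,x^{n} & =\prod_{i}(1-x^{i})^{-b_{i}-\bar{b}_{i}},
\label{eq:b1}\\
\sum_{n}(\dim\calh_{n}^{\tau}-\dim\calh_{n}^{-\tau})\,x^{n} &
=\prod_{i}(1-x^{i})^{-b_{i}}(1+x^{i})^{-\bar{b}_{i}}.\label{eq:b2}
\end{align}
The coefficients of $x^{i}$ on the right are $b_{i}+\bar{b}_{i}$ and
$b_{i}-\bar{b}_{i}$ respectively, plus polynomials in the $b_{j},\bar{b}_{j}$
with $j<i$. So there is exactly one solution, and its terms with $i\leq N$ are
already determined by the two identities modulo $x^{N+1}$. Let
$M_{\lambda,\barlambda}$ be the coefficient of
$x_{\lambda_{1}}\dots x_{\lambda_{l(\lambda)}}
\bar{x}_{\barlambda_{1}}\dots\bar{x}_{\barlambda_{l(\barlambda)}}$ in
\begin{equation}
\prod_{i}(1-x_{i})^{-b_{i}}(1-\bar{x}_{i})^{-\bar{b}_{i}}.\label{eq:genfn}
\end{equation}

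\begin{thm}[{\cite[Th.~2.22]{Pan21}}]\label{thm:evalues}
Let $D_{1},\dots,D_{q}$ be decorated weak-compositions of $n$, and let
$a_{1},\dots,a_{q}\in\mathbb{R}$. The characteristic polynomial of
$\sum_{i}a_{i}\T_{D_{i}}$ on $\calh_{n}$ is
\[
\prod_{\lambda,\barlambda}
\Bigl(t-\sum_{i}a_{i}\beta_{\lambda,\barlambda}^{D_{i}}\Bigr)^{M_{\lambda,\barlambda}},
\]
the product running over all double-partitions of $n$. In particular, the
eigenvalues of a single operator $\T_{D}$ are the numbers
$\beta_{\lambda,\barlambda}^{D}$, with multiplicities
$M_{\lambda,\barlambda}$.
\end{thm}

As in \cite{Pan21}, multiplicities are algebraic, they may be zero, and they
add when different double-partitions give the same value.

\section{Proof of the Eigenvalue Theorem}\label{sec:proof}

Fix an integer $N\geq0$. We work in degrees at most $N$.

\subsection{Factoring Out a Primitive}

\begin{lem}\label{lem:central}
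Suppose $\calh_{1}\oplus\dots\oplus\calh_{N}\neq0$. Then there is a non-zero
primitive $p\in\calh_{e}$, for some $1\leq e\leq N$, such that $\tau(p)=\pm p$
and $p$ commutes with $\calh_{n}$ for all $n\leq N-e$.
\end{lem}

\begin{proof}
By (\ref{eq:coproduct}), the first non-zero component of positive degree
consists of primitives. So there is a largest $e\in\{1,\dots,N\}$ for which
$\calh_{e}$ contains a non-zero primitive. The involution $\tau$ acts on the
primitives in $\calh_{e}$; let $p$ be an eigenvector.

We show by induction on $n\leq N-e$ that $[p,x]:=px-xp$ vanishes for
$x\in\calh_{n}$. This is clear for $n=0$. For $n>0$, expand $\Delta(x)$ as in
(\ref{eq:coproduct}). By the inductive hypothesis, $p$ commutes with every
$w_{j}$ and $z_{j}$, so
\[
\Delta([p,x])=[1\otimes p+p\otimes1,\,\Delta(x)]=1\otimes[p,x]+[p,x]\otimes1.
\]
Thus $[p,x]$ is primitive, and its degree satisfies $e<e+n\leq N$. By the
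choice of $e$, it is zero.
\end{proof}

\begin{lem}\label{lem:injective}
If $p\in\calh_{e}$ is a non-zero primitive, then $x\mapsto px$ is injective on
$\calh$.
\end{lem}

\begin{proof}
Take a linear functional $\phi$ on $\calh$ with $\phi(p)=1$ that vanishes in
all degrees other than $e$. The map
$\partial:=(\phi\otimes\id)\circ\Delta$ lowers degree by $e\geq1$. Apply
$\phi\otimes\id$ to
\[
\Delta(px)=(p\otimes1)\Delta(x)+(1\otimes p)\Delta(x).
\]
In the first summand, only the component $1\otimes x$ of $\Delta(x)$ survives,
for reasons of degree. Hence $\partial(px)=x+p\,\partial x$, and by iteration
\[
\partial^{k+1}(px)=(k+1)\,\partial^{k}x+p\,\partial^{k+1}x\qquad(k\geq0).
\]
Given $x\neq0$, take the largest $k$ with $\partial^{k}x\neq0$. Then
$\partial^{k+1}(px)=(k+1)\partial^{k}x\neq0$, so $px\neq0$.
\end{proof}

\begin{notn}\label{notn:step}
Let $p$ and $e$ be as in Lemma~\ref{lem:central}, and let $D$ be a decorated
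weak-composition. Define $\varepsilon_{i}$ by $f_{i}(p)=\varepsilon_{i}p$. So
$\varepsilon_{i}=-1$ if $\tau(p)=-p$ and $d_{i}$ is decorated, and
$\varepsilon_{i}=1$ otherwise. When $d_{i}\geq e$, let $D[i]$ be the result of
subtracting $e$ from the $i$th part of $D$, keeping all decorations.
\end{notn}

\begin{lem}\label{lem:step}
With Notation~\ref{notn:step}, let $D$ be a decorated weak-composition of
$n\leq N$, and let $\pi$ be the quotient map from $\calh$ to
$\calk:=\calh/\calh p\calh$.
\begin{enumerate}[label=\roman*.]
\item $\calk$ is a graded connected Hopf algebra, $\tau$ induces an involutive
Hopf ambimorphism of $\calk$, and $\pi\circ\T_{D}=\T_{D}\circ\pi$.
\item The kernel of $\pi:\calh_{n}\to\calk_{n}$ is $p\calh_{n-e}$.
\item For $x\in\calh_{n-e}$,
\[
\T_{D}(px)=p\sum_{i:\,d_{i}\geq e}\varepsilon_{i}\,\T_{D[i]}(x).
\]
\end{enumerate}
\end{lem}

\begin{proof}
i. The ideal $\calj:=\calh p\calh$ is graded and lies in positive degrees.
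Since $p$ is primitive,
$\Delta(\calj)\subseteq\calj\otimes\calh+\calh\otimes\calj$. Since
$\tau(p)=\pm p$ and $\tau$ preserves or reverses products,
$\tau(\calj)\subseteq\calj$. So the grading, $m$, $\Delta$ and $\tau$ all
descend to $\calk$, and $\T_{D}$ is built from these.

ii. The kernel is spanned by products $ypz$ with $y,z$ homogeneous of total
degree $n-e$, and $ypz=pyz$ by Lemma~\ref{lem:central}.

iii. As $\Delta^{[l]}$ is multiplicative and $p$ is primitive,
\[
\Delta_{D^{+}}(px)=\sum_{i:\,d_{i}\geq e}
(1\otimes\dots\otimes p\otimes\dots\otimes1)\,\Delta_{D[i]^{+}}(x),
\]
with $p$ in the $i$th position. Consider a term
$y_{1}\otimes\dots\otimes y_{l}$ of $\Delta_{D[i]^{+}}(x)$, with homogeneous
factors. Each $f_{j}(y_{j})$ has degree at most $N-e$, so commutes with $p$.
In particular $f_{i}(py_{i})=\varepsilon_{i}\,p\,f_{i}(y_{i})$, whether
$f_{i}$ preserves or reverses products. Therefore
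\[
f_{1}(y_{1})\dots f_{i}(py_{i})\dots f_{l}(y_{l})
=\varepsilon_{i}\,p\,f_{1}(y_{1})\dots f_{l}(y_{l}),
\]
and summing over all terms and all $i$ gives the formula.
\end{proof}

\subsection{Triangularity}

\begin{notn}
Suppose given homogeneous elements $p_{1},\dots,p_{r}$ of positive degree,
labelled with signs $s_{1},\dots,s_{r}\in\{1,-1\}$. For a vector
$\kk=(k_{1},\dots,k_{r})$ of non-negative integers, put
$p^{\kk}:=p_{1}^{k_{1}}\dots p_{r}^{k_{r}}$. The \emph{type} of $\kk$ is the
double-partition $\lambda,\barlambda$ to which each $p_{j}$ contributes
$k_{j}$ parts of size $\deg p_{j}$, these going to $\lambda$ if $s_{j}=1$ and
to $\barlambda$ if $s_{j}=-1$. Write $\beta_{\kk}^{D}$ for the corresponding
$\beta_{\lambda,\barlambda}^{D}$. Call $p^{\kk'}$ \emph{later} than $p^{\kk}$
if $k'_{j}>k_{j}$ at the first position $j$ where $\kk'$ and $\kk$ differ.
\end{notn}

\begin{prop}\label{prop:triangular}
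There exist $p_{1},\dots,p_{r}\in\calh$ and signs $s_{1},\dots,s_{r}$ as
above such that, for every $n\leq N$, the monomials $p^{\kk}$ of degree $n$
form a basis of $\calh_{n}$, and
\begin{equation}
\T_{D}(p^{\kk})=\beta_{\kk}^{D}\,p^{\kk}
+\text{a linear combination of later monomials}\label{eq:triangular}
\end{equation}
for every decorated weak-composition $D$ of $n$.
\end{prop}

\begin{proof}
Use induction on $\dim(\calh_{1}\oplus\dots\oplus\calh_{N})$, over all pairs
$(\calh,\tau)$. If this dimension is zero, take $r=0$. The only monomial is
then $1$, and $\T_{D}(1)=1=\beta_{\emptyset,\emptyset}^{D}$.

Otherwise, take $p_{1}=p$ from Lemma~\ref{lem:central}, and define $s_{1}$ by
$\tau(p)=s_{1}p$. The dimension in question is smaller for $\calk$, because
$\pi(p)=0$. So the proposition holds for $\calk$. Lift the elements it
provides to homogeneous elements $p_{2},\dots,p_{r}$ of $\calh$, keeping their
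order and signs. We check both assertions by a second induction, on $n$. When
$n<e$, there are no monomials with $k_{1}\geq1$ and $p\calh_{n-e}=0$, so no
hypothesis on lower degrees is needed.

The monomials of degree $n$ with $k_{1}\geq1$ are obtained by multiplying
those of degree $n-e$ on the left by $p$. By Lemmas~\ref{lem:injective} and
\ref{lem:step}.ii, they form a basis of the kernel of
$\pi:\calh_{n}\to\calk_{n}$. Those with $k_{1}=0$ map to a basis of
$\calk_{n}$. Together they are therefore a basis of $\calh_{n}$.

Suppose $k_{1}=0$. By Lemma~\ref{lem:step}.i and the result for $\calk$,
Equation (\ref{eq:triangular}) holds modulo the kernel of $\pi$. That kernel
is spanned by monomials with positive first exponent, all of which are later
than $p^{\kk}$. So (\ref{eq:triangular}) holds in $\calh$.

Suppose $k_{1}\geq1$, and let $\kk^{-}=(k_{1}-1,k_{2},\dots,k_{r})$. Apply
Lemma~\ref{lem:step}.iii to $x=p^{\kk^{-}}$, then use (\ref{eq:triangular}) in
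degree $n-e$. Left multiplication by $p$ preserves the order of monomials, so
\[
\T_{D}(p^{\kk})
=\Bigl(\sum_{i:\,d_{i}\geq e}\varepsilon_{i}\,\beta_{\kk^{-}}^{D[i]}\Bigr)p^{\kk}
+\text{a linear combination of later monomials}.
\]
The sum in brackets is $\beta_{\kk}^{D}$. Indeed, single out one of the parts
contributed by $p_{1}$ to the type of $\kk$. Deleting this part is a bijection
from the compatible set-compositions for $\kk$ and $D$ that place it in
$B_{i}$, to the compatible set-compositions for $\kk^{-}$ and $D[i]$. This
bijection multiplies the sign by $\varepsilon_{i}$.
\end{proof}

\subsection{Multiplicities}

\begin{proof}[Proof of Theorem~\ref{thm:evalues}]
Apply Proposition~\ref{prop:triangular} with $N=n$. In the monomial basis,
$\sum_{i}a_{i}\T_{D_{i}}$ is triangular, with diagonal entries
$\sum_{i}a_{i}\beta_{\kk}^{D_{i}}$. It remains to show that exactly
$M_{\lambda,\barlambda}$ vectors $\kk$ have type $\lambda,\barlambda$.

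Let $c_{i}$ and $\bar{c}_{i}$ count the $p_{j}$ of degree $i$ with sign $1$
and $-1$ respectively. The generating function of the vectors $\kk$ by type is
$\prod_{i}(1-x_{i})^{-c_{i}}(1-\bar{x}_{i})^{-\bar{c}_{i}}$. Comparing with
(\ref{eq:genfn}), we need only show $c_{i}=b_{i}$ and
$\bar{c}_{i}=\bar{b}_{i}$ for $i\leq N$.

For $d\leq N$, the one-part operators $\T_{(d)}$ and $\T_{(\bar{d})}$ are the
maps $\id$ and $\tau$ on $\calh_{d}$. Their diagonal entries are
$\beta_{\kk}^{(d)}=1$ and
$\beta_{\kk}^{(\bar{d})}=s_{1}^{k_{1}}\dots s_{r}^{k_{r}}$. Taking traces
gives, modulo $x^{N+1}$,
\begin{align*}
\sum_{d}\dim\calh_{d}\,x^{d} & \equiv\prod_{j}(1-x^{\deg p_{j}})^{-1}
=\prod_{i}(1-x^{i})^{-c_{i}-\bar{c}_{i}},\\
\sum_{d}(\dim\calh_{d}^{\tau}-\dim\calh_{d}^{-\tau})\,x^{d} &
\equiv\prod_{j}(1-s_{j}x^{\deg p_{j}})^{-1}
=\prod_{i}(1-x^{i})^{-c_{i}}(1+x^{i})^{-\bar{c}_{i}}.
\end{align*}
These are (\ref{eq:b1}) and (\ref{eq:b2}) modulo $x^{N+1}$, which determine
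$b_{i}$ and $\bar{b}_{i}$ for $i\leq N$.
\end{proof}

\begin{example}
Let $\calh$ be the shuffle algebra on two letters $u,v$, with deconcatenation
as coproduct, and let $\tau$ reverse words. Take $N=2$. The primitives are
spanned by the letters, so we may choose $p_{1}=u$. Modulo $p_{1}$, the word
$uv$ becomes primitive, and $\tau(uv)=vu\equiv-uv$. So we take $p_{2}=uv$, and
finally $p_{3}=v$. The signs are $1,-1,1$. The basis of $\calh_{2}$, from
earliest to latest, is
\[
p_{3}^{2}=2vv,\qquad p_{2}=uv,\qquad p_{1}p_{3}=uv+vu,\qquad p_{1}^{2}=2uu.
\]
The operator $\T_{(\bar{1},1)}$ sends $p_{2}$ to $p_{1}p_{3}$ and doubles the
other three monomials. This agrees with
$\beta_{\emptyset,(2)}^{(\bar{1},1)}=0$ and
$\beta_{(1,1),\emptyset}^{(\bar{1},1)}=2$. Observe that $p_{2}$ is neither
primitive nor an eigenvector of $\tau$ in $\calh$ itself. Since the
multiplicities are found from traces, this causes no difficulty.
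\end{example}

\begin{rems*}
$ $
\begin{enumerate}[label=\arabic*.]
\item The proof is valid over any field of characteristic zero, and shows that
the $b_{i},\bar{b}_{i}$ are non-negative integers. Setting $\tau=\id$ gives
the spectra of the ordinary descent operators \cite{Pan16}. Summing these over
all weak-compositions with $a$ parts gives the eigenvalues $a^{l(\lambda)}$ of
the Adams operation $m\circ\Delta^{[a]}$, as in \cite[Th.~3]{AL15}.

\item Identities (\ref{eq:b1}) and (\ref{eq:b2}) only make sense when each
$\calh_{n}$ is finite-dimensional, but every eigenvalue has the stated form
even without this assumption. An eigenvector in $\calh_{n}$ lies in a
finite-dimensional graded subcoalgebra $C$. The subalgebra generated by
$C+\tau(C)$ is then a $\tau$-stable graded sub-bialgebra with
finite-dimensional components, to which the theorem applies.

\item A remark in \cite[Sec.~2.3]{Pan21} indicates an extension to convolution
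products of simultaneously diagonalisable ambimorphisms. Over $\mathbb{C}$,
our argument needs only that $f_{1},\dots,f_{l}$ are commuting, linear,
degree-preserving Hopf ambimorphisms fixing $1$. In Lemma~\ref{lem:central},
choose $p$ to be a common eigenvector, and again define $\varepsilon_{i}$ by
$f_{i}(p)=\varepsilon_{i}p$. The proofs of Lemma~\ref{lem:step} and
Proposition~\ref{prop:triangular} then go through with each $p_{j}$ labelled
by its list $(\varepsilon_{1},\dots,\varepsilon_{l})$ in place of a sign. A
part contributed by $p_{j}$ and placed in $B_{i}$ is weighted by the $i$th
entry of that list.
\end{enumerate}
\end{rems*}

\end{document}
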